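\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\de}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A Short Proof of Chen's Theorem on Scalar Flat Metrics with Constant Boundary Mean Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

By the work of Yamabe, Trudinger, Aubin and Schoen, each conformal class on a closed manifold of dimension $n\ge3$ contains a metric of constant scalar curvature; see \cite{LP}. Escobar posed two versions of this problem on a compact connected manifold $(M,g)$ with boundary. One asks for a conformal metric with constant scalar curvature and minimal boundary \cite{Es92}, \cite{BC}. The other, which is our subject, asks that the scalar curvature $R$ vanish and that the boundary have constant mean curvature $\kappa$ \cite{Es92a}. Here $\kappa$ is the sum of the principal curvatures.

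Put $q=\frac{2(n-1)}{n-2}$ and
\[
\cE_g(\phi)=\int_M(2q|\nabla\phi|_g^2+R_g\phi^2)\,dV_g+\int_{\de M}2\kappa_g\phi^2\,d\sigma_g,
\qquad
\cA_g(\phi)=\int_{\de M}|\phi|^q\,d\sigma_g.
\]
The Sobolev quotient
\[
\cQ(M,\de M,g)=\inf_{0<\phi\in C^\infty(M)}\frac{\cE_g(\phi)}{\cA_g(\phi)^{2/q}}
\]
depends only on the conformal class. On the unit ball $B\subset\R^n$ the constants are minimizers \cite{Es88}, \cite{Be}. Thus $\cQ(B,\de B)=2(n-1)\omega^{1/(n-1)}$, where $\omega$ is the area of $\de B$.

\begin{thm}[Escobar \cite{Es92a}]\label{t:escobar}
Suppose that $-\infty<\cQ(M,\de M,g)<\cQ(B,\de B)$. Then $g$ is conformal to a scalar flat metric whose boundary has constant mean curvature.
\end{thm}

Finiteness of the quotient is sometimes left tacit; see the addendum to \cite{Es92a}. It is necessary for the conclusion, since a scalar flat metric satisfies $\cQ\ge-2\|\kappa\|_{L^{n-1}(\de M)}$ by H\"older's inequality.

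For manifolds not conformal to the ball, Escobar \cite{Es92a}, \cite{Es96} and Marques \cite{Ma07} established the strict inequality when $n\le5$ or the boundary is not umbilic. Marques \cite{Ma05} and Almaraz \cite{Al10} obtained it for umbilic boundaries when the Weyl tensor $W_g$ is nonzero at a boundary point. Chen allowed $W_g$ to vanish there, provided the order of vanishing is not too high. Let $d=[\frac{n-2}{2}]$, and let $\cZ$ consist of the points $p$ at which $|W_g|(x)=o(\mathrm{dist}(p,x)^{d-2})$. Our purpose is to give a short proof of the main result of \cite{Ch}.

\begin{thm}[Chen \cite{Ch}]\label{t:main}
Assume that $n\ge6$, that $\de M$ is umbilic, and that some point $p\in\de M$ lies outside $\cZ$. Then
\[
\cQ(M,\de M,g)<\cQ(B,\de B).
\]
Hence, if the quotient is finite, $g$ is conformal to a scalar flat metric whose boundary has constant mean curvature.
\end{thm}

We do not treat the complementary case $\de M\subset\cZ$. There Chen reduces the inequality to the positivity of a mass, and Mayer and Ndiaye \cite{MN} prove existence by a topological method.

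Chen's proof follows Brendle \cite{Br} and Brendle--Chen \cite{BC}. Its guiding idea, which we keep, is due to Brendle. One splits the perturbation of the metric into a divergence-free part and the conformal Killing derivative of a vector field, and the vector field determines a correction to the standard test function. To carry this out, \cite{Ch} uses conformal Fermi coordinates, an injectivity theorem for the linearized Weyl tensor, pointwise estimates for a weighted elliptic system, a long pointwise identity together with its boundary flux, and a Green's function. Later extensions such as \cite{Al15} and \cite{SS} build on the same construction. Exact evaluations of the corrected energy have recently been obtained at fourth order \cite{MS2} and for particular polynomial perturbations \cite{GKMW}.

None of these tools is needed below. We move the problem to the flat ball and argue as follows.
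\begin{enumerate}
\item For metrics of determinant one on the ball, the energy has an exact expression containing only first derivatives. The second variation is read off from it.
\item We choose a chart in which the conformal class is flat to the highest possible order. Maximality shows that the leading term of the metric is not a conformal Killing derivative.
\item For polynomial tensors on the ball, the splitting, including its boundary conditions, is an orthogonal projection in a finite-dimensional space. So no existence or regularity theory for elliptic systems is required.
\item The correction is estimated only in $H^1$. By Hardy's inequality this controls both the error terms and the cut-off, even in the borderline case where the gain is logarithmic.
\end{enumerate}

Several other ingredients are borrowed. The splitting is York's \cite{Yo}. Formula (\ref{e:TT}) is an integrated counterpart of Chen's identity, and summation over dyadic annuli appears in \cite{Br} and \cite{BC}. The variational theory of total scalar plus mean curvature was developed by Ara\'ujo \cite{Ar}, and an expansion about the ball is applied to Euclidean domains in \cite{MS1}. We also use averaged Taylor polynomials \cite{DS} and the IMS localization formula from the theory of Schr\"odinger operators. Whatever we need from these sources is proved here.

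Our notation is as follows. Points of the closed unit ball $B$ are called $z$, and points of $\R^n_+=\{x_n\ge0\}$ are called $x=(x',x_n)$. On $B$ we put $r=|z+e_n|$, and $\|\cdot\|$ is the $H^1(B)$ norm. Norms, divergences and measures are Euclidean unless a metric is indicated. Two-tensors are identified with matrices, and $I$ is the Euclidean metric. Repeated indices are summed, and the indices $a,b$ run from $1$ to $n-1$. The conformal Killing operator is
\[
(\cD V)_{ij}=\de_iV_j+\de_jV_i-\tfrac2n(\dv V)\delta_{ij},
\]
the trace-free part of the Lie derivative $\cL_VI$. The positive constants $c$ and $C$ depend only on $n$ in Sections \ref{s:back} and \ref{s:constr}. Afterwards they may also depend on $g$ and the chart, but never on the parameters $\ep$ and $\delta$. Note that $2<q<3$.

\section{Background}\label{s:back}

Recall that for $\tilde g=w^{4/(n-2)}g$,
\begin{equation}\label{e:conf}
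\cE_{\tilde g}(\phi)=\cE_g(w\phi),\qquad \cA_{\tilde g}(\phi)=\cA_g(w\phi).
\end{equation}
On $B$ we shall use the Hardy, trace and Poincar\'e inequalities,
\begin{equation}\label{e:hardy}
\int_B\frac{w^2}{r^2}+\|w\|_{L^q(\de B)}^2\le C\|w\|^2,
\qquad
\|w\|^2\le C\int_B|\de w|^2+C\int_{\de B}w^2.
\end{equation}
Dirichlet's principle and expansion in spherical harmonics give
\begin{equation}\label{e:steklov}
\int_B|\de w|^2\ge2\int_{\de B}w^2\qquad\text{if }w\perp1,z_1,\dots,z_n\text{ in }L^2(\de B).
\end{equation}

A vector field $V$ on $B$ is \emph{tangent} if $V\cdot z=0$ on $\de B$. A smooth symmetric tensor $K$ on $B$ is \emph{admissible} if it is trace-free and $Kz=s_Kz$ on $\de B$ for some function $s_K$. If a vector field $Y$ equals $sz$ on $\de B$ for a function $s$, then the tangential block of $\de Y$ along $\de B$ is $s$ times the identity. Therefore
\begin{equation}\label{e:normal}
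z_iz_j\de_iY_j=\dv Y-(n-1)s\qquad\text{on }\de B.
\end{equation}

\begin{prop}\label{p:energy}
Let $K$ be admissible, and let $\Gamma^k_{ij}$ be the Christoffel symbols of the metric $\gamma=e^K$. Then $\cA_\gamma(u)=\int_{\de B}e^{-s_K/2}|u|^q$ and
\begin{align*}
\cE_\gamma(u)={}&\int_B\Big(2q\gamma^{ij}\de_iu\,\de_ju+\de_j\gamma^{ij}\,\de_i(u^2)+\gamma^{ij}\Gamma^k_{il}\Gamma^l_{jk}\,u^2\Big)\\
&+\int_{\de B}\big(\tr e^{-K}+(n-2)e^{-s_K}\big)u^2.
\end{align*}
\end{prop}

\begin{proof}
Since $\det\gamma=1$, we have $\Gamma^k_{ik}=0$ and $\gamma^{ij}\Gamma^k_{ij}=-\de_j\gamma^{jk}$. Using also $\de_k\gamma^{ij}=-\Gamma^i_{kl}\gamma^{lj}-\Gamma^j_{kl}\gamma^{il}$, we find
\[
R_\gamma=\gamma^{ij}(\de_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk})
=-\de_i\de_j\gamma^{ij}+\gamma^{ij}\Gamma^k_{il}\Gamma^l_{jk}.
\]
Let $X=\gamma^{-1}z$ and $\beta=X\cdot z$, so that $X/\sqrt\beta$ is the $\gamma$-unit normal to the spheres about the origin. On $\de B$ we have $\beta=e^{-s_K}$, $X=\beta z$, $d\sigma_\gamma=\sqrt\beta\,d\sigma$ and $\kappa_\gamma=\dv(X/\sqrt\beta)$. By (\ref{e:normal}), $z\cdot\de\beta=\dv X-(n-2)\beta$ there. Hence
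\[
2\kappa_\gamma\sqrt\beta=2\dv X-z\cdot\de\beta=z_i\de_j\gamma^{ij}+\tr\gamma^{-1}+(n-2)\beta.
\]
The first term on the right cancels when $-u^2\de_i\de_j\gamma^{ij}$ is integrated by parts.
\end{proof}

The tangent line to $t\mapsto\cQ(B,\de B)\,t^{2/q}$ at $t=\omega$ is $2(n-2)t+2\omega$. This leads us to the functional
\[
F(\gamma,u)=\cE_\gamma(u)-2(n-2)\cA_\gamma(u)-2\omega.
\]
We show next that its quadratic part at $(I,1)$ is
\begin{align*}
\cB(K,f)={}&\int_B\Big(2q|\de f|^2-2\dv K\cdot\de f-\frac14|\de K|^2+\frac12\de_lK_{ij}\de_jK_{il}\Big)\\
&+\int_{\de B}\Big(\frac12|K|^2+\frac{n-2}4s_K^2+2s_Kf-2qf^2\Big).
\end{align*}

\begin{prop}\label{p:taylor}
Let $K$ be admissible with $|K|+r|\de K|\le\mu\le1$, let $f$ be smooth, and suppose that $N=\|K\|+\|f\|\le1$. Then
\begin{align}
|F(e^K,1+f)-\cB(K,f)|&\le C(\mu N^2+N^q),\label{e:F}\\
\Big|\cA_{e^K}(1+f)-\omega-\frac12\int_{\de B}(2qf-s_K)\Big|&\le CN^2.\label{e:A}
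\end{align}
If $\mu$ is less than a constant depending on $n$, then $\cE_{e^K}(w)\ge0$ for all smooth $w$.
\end{prop}

\begin{proof}
We expand the formulas of Proposition \ref{p:energy}. Up to errors $O(\mu|\de K|)$, we may replace $\de\gamma^{-1}$ by $-\de K$ and $\Gamma^k_{ij}$ by $\frac12(\de_iK_{jk}+\de_jK_{ik}-\de_kK_{ij})$. So the interior integrands of $F$ and $\cB$ differ by at most
\[
C\big(\mu|\de f|^2+(\mu+|f|)|\de K||\de f|+(\mu+|f|+f^2)|\de K|^2\big).
\]
Since $|f||\de K|\le\mu|f|/r$, this is bounded by $C\mu(|\de K|^2+|\de f|^2+f^2/r^2)$.

On $\de B$ write $s=s_K$. As $2<q<3$, the expansion $|1+f|^q=1+qf+\frac{q(q-1)}2f^2+O(|f|^q)$ holds for all real $f$. Thus, up to errors $O(\mu|K|^2+\mu f^2+|f|^q)$,
\begin{align*}
\big(\tr e^{-K}+(n-2)e^{-s}\big)(1+f)^2&\approx2(n-1)(1+f)^2-(n-2)s(1+2f)\\
&\qquad+\tfrac12|K|^2+\tfrac{n-2}2s^2,\\
e^{-s/2}|1+f|^q&\approx1+qf-\tfrac12s+\tfrac18s^2-\tfrac q2sf+\tfrac{q(q-1)}2f^2.
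\end{align*}
Subtract $2(n-2)$ times the second expression from the first. The constant term is $2$, the linear terms cancel, and the quadratic terms form the boundary integrand of $\cB$. Now (\ref{e:F}) and (\ref{e:A}) follow from (\ref{e:hardy}).

In the same way $|\cE_{e^K}(w)-\cE_I(w)|\le C\mu\|w\|^2$, while $\cE_I(w)\ge c\|w\|^2$ by (\ref{e:hardy}). This proves the last assertion.
\end{proof}

\begin{prop}\label{p:second}
Let $T$ be admissible. If $V$ is a tangent field and $T+\cD V$ is admissible, then for every smooth $w$,
\begin{equation}\label{e:gauge}
\cB\big(T+\cD V,\ w+\tfrac{n-2}{2n}\dv V\big)=\cB(T,w).
\end{equation}
If $\dv T=0$, then $\int_{\de B}s_T=0$ and
\begin{equation}\label{e:TT}
\cB(T,0)=-\frac14\int_B|\de T|^2-\frac{n+2}4\int_{\de B}s_T^2\le-c\|T\|^2.
\end{equation}
\end{prop}

\begin{proof}
The functional $F(\gamma)=F(\gamma,1)$ is invariant under diffeomorphisms of $B$. So $F'(\gamma)[\cL_V\gamma]=0$ for all metrics $\gamma$ and tangent fields $V$. For admissible $K$, the path $\gamma_t=(1+tf)^{4/(n-2)}e^{tK}$ has initial velocity $\dot\gamma=K+\frac4{n-2}fI$, and
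\[
F(\gamma_t)=t^2\cB(K,f)+o(t^2)
\]
by (\ref{e:conf}) and (\ref{e:F}). Thus $F'(I)$ annihilates all such $\dot\gamma$ and all $\cL_VI$. Every symmetric tensor $S$ is a sum of tensors of these two kinds, because the tangent field $U=\frac12(|z|^2-1)Sz$ satisfies $(S-\cL_UI)z=-S(z,z)z$ on $\de B$. Therefore $F'(I)=0$, and $\cB(K,f)=\frac12F''(I)[\dot\gamma,\dot\gamma]$. Differentiating $F'(\gamma)[\cL_V\gamma]=0$ at $\gamma=I$ now shows that $\cL_VI=\cD V+\frac2n(\dv V)I$ lies in the kernel of $F''(I)$. This is (\ref{e:gauge}).

Suppose that $\dv T=0$. The field $Y=Tz$ is divergence-free and equals $s_Tz$ on $\de B$, so $\int_{\de B}s_T=0$. Along $\de B$ the tensor $T$ is block diagonal, and its tangential block has trace $-s_T$. By (\ref{e:normal}) and the observation preceding it, $T_{ij}\de_jY_i=-s_T^2-(n-1)s_T^2$ there. Integrating by parts,
\[
\int_B\de_lT_{ij}\de_jT_{il}=\int_{\de B}T_{ij}(\de_jY_i-T_{ij})=-\int_{\de B}(ns_T^2+|T|^2),
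\]
which gives the equality in (\ref{e:TT}). For the inequality, let $\bar T$ be the mean of $T$ over $B$. Then $\|T-\bar T\|^2\le C\int_B|\de T|^2$, and
\[
|\bar T|^2=\frac n\omega\int_{\de B}|\bar Tz|^2\le C\int_{\de B}s_T^2+C\|T-\bar T\|^2.\qedhere
\]
\end{proof}

\section{Construction}\label{s:constr}

We first choose coordinates, and then construct the correction term. Let $p$ be as in Theorem \ref{t:main}. By a chart we mean a diffeomorphism from a neighborhood of $p$ in $M$ onto a neighborhood of $0$ in $\R^n_+$ which sends $p$ to $0$. In any chart we can write
\[
(\det g)^{-1/n}g=e^h
\]
with $h$ symmetric and trace-free.

\begin{prop}\label{p:chart}
There are a chart and an integer $1\le m\le d$ such that
\begin{enumerate}
\item[(i)] $h_{an}=0$ on $\de\R^n_+$;
\item[(ii)] $h=H+O(|x|^{m+1})$, where $H$ is a homogeneous polynomial of degree $m$;
\item[(iii)] $H\ne\cD V$ for every homogeneous polynomial field $V$ of degree $m+1$.
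\end{enumerate}
\end{prop}

\begin{proof}
Define the order of a chart to be the order of vanishing of $h$ at $0$. A linear change of coordinates gives a chart of order at least $1$. In a chart of order greater than $d$, the curvature of $e^h$ would be $O(|x|^{d-1})$, and $p$ would belong to $\cZ$. So there is a chart of maximal order $m$, and $1\le m\le d$.

Along the boundary there is a normal field of the form $e_n+\xi(x')$, with $\xi$ tangential and $\xi=O(|x'|^m)$. The substitution $x=y+y_n\xi(y')$ has Jacobian $I+O(|y|^m)$, so the new chart again has order $m$. In it $g_{an}=0$ on the boundary. This gives (i) and (ii).

Suppose that $H=\cD V$ with $V$ as in (iii). The boundary is umbilic for $e^h$, and by (i) its second fundamental form is proportional to $\de_n(e^h)_{ab}$. Taking terms of degree $m-1$, we see that $\de_nH_{ab}$ is a multiple of $\delta_{ab}$ on $\de\R^n_+$. By (i) we also have $\de_nV_a=-\de_aV_n$ there, so that
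\[
\de_nH_{ab}=-2\de_a\de_bV_n-\tfrac2n(\de_n\dv V)\delta_{ab}\qquad\text{on }\de\R^n_+.
\]
Hence $\de_a\de_bV_n(x',0)=2\nu(x')\delta_{ab}$ for some function $\nu$. Given $a$, fix $b\ne a$; then $2\de_a\nu=\de_b(\de_a\de_bV_n)=0$, without summation. So $\nu$ is constant. By homogeneity $V_n(x',0)=\nu|x'|^2$, with $\nu=0$ unless $m=1$. After subtracting $\nu(|x|^2e_n-2x_nx)$, which lies in the kernel of $\cD$, we may assume that $V_n=0$ on $\de\R^n_+$.

Now $x=y-V(y)$ defines a new chart, in which the metric $e^h$ becomes
\[
I+H-\cL_VI+O(|y|^{m+1})=(1-\tfrac2n\dv V)I+O(|y|^{m+1}).
\]
This chart has order greater than $m$, a contradiction.
\end{proof}

The next proposition takes the place of the elliptic system in \cite{Ch}. The factor $1-|z|^2$ is used as in the classical solution of the Dirichlet problem with polynomial data.

\begin{prop}\label{p:split}
Let $K$ be a symmetric trace-free polynomial tensor on $B$. There is a tangent polynomial field $V$ such that $T=K-\cD V$ is admissible and divergence-free.
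\end{prop}

\begin{proof}
Fix $\ell\ge\deg K+2$. Let $\cX$ be the finite-dimensional space of tangent polynomial fields of degree at most $\ell+1$. Choose $V\in\cX$ so that $T=K-\cD V$ is orthogonal to $\cD\cX$ in $L^2(B)$. Then $\deg T\le\ell$, and integration by parts gives
\begin{equation}\label{e:weak}
\int_B\dv T\cdot U=\int_{\de B}Tz\cdot U\qquad\text{for all }U\in\cX.
\end{equation}
The choice $U=(1-|z|^2)\dv T\in\cX$ shows that $\dv T=0$.

The polynomial $z\cdot V$ vanishes on $\de B$, so $z\cdot V=(|z|^2-1)P$ for a polynomial $P$ of degree at most $\ell$. Applying $z\cdot\de$, we get $z_iz_j\de_iV_j=2P$ on $\de B$. Thus $T(z,z)$ agrees on $\de B$ with the polynomial
\[
s=K(z,z)-4P+\tfrac2n\dv V,
\]
whose degree is at most $\ell$. Consequently $U=Tz-sz$ belongs to $\cX$. For this choice (\ref{e:weak}) reads $\int_{\de B}|Tz-sz|^2=0$.
\end{proof}

\begin{prop}\label{p:correct}
For every admissible $K$ and every $\tau>0$, there are a smooth function $f$ and a smooth vector field $V$ on $B$ such that
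\[
\|f\|\le C\|K\|+\tau,\qquad
\Big|\int_{\de B}(2qf-s_K)\Big|\le\tau,
\]
and
\[
\cB(K,f)\le-c\|K-\cD V\|^2+\tau.
\]
\end{prop}

\begin{proof}
Suppose first that $K$ is a polynomial; in this case we can take $\tau=0$. Let $V$ and $T$ be given by Proposition \ref{p:split}, and put $f=\frac{n-2}{2n}\dv V$. For $v\in\R^n$, the tangent field $(1+|z|^2)v-2(v\cdot z)z$ lies in the kernel of $\cD$ and has divergence $-2n\,v\cdot z$. Adding such a field to $V$, we arrange that $f\perp z_1,\dots,z_n$ in $L^2(\de B)$.

By (\ref{e:gauge}), $\cB(K,f+t)=\cB(T,t)$ for all constants $t$. Comparing the terms of order $0$ and $1$ in $t$, and using Proposition \ref{p:second}, we get
\[
\cB(K,f)\le-c\|T\|^2,\qquad \int_{\de B}(s_K-2qf)=\int_{\de B}s_T=0.
\]
In particular the mean of $f$ over $\de B$ is bounded by $C\|K\|$. So (\ref{e:steklov}) gives $\int_{\de B}f^2\le\frac12\int_B|\de f|^2+C\|K\|^2$. From the definition of $\cB$ and (\ref{e:hardy}),
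\[
0\ge\cB(K,f)\ge c\|f\|^2-C\|K\|\,\|f\|-C\|K\|^2,
\]
and therefore $\|f\|\le C\|K\|$.

The quadratic form $\cB$ is bounded on $H^1$. So the general case follows once we show that admissible polynomials are $H^1$-dense among admissible tensors. For a symmetric trace-free tensor $S$, put
\[
\Pi S=S-z\otimes Y-Y\otimes z,\qquad Y=|z|^2Sz-S(z,z)z.
\]
Since $Y\cdot z=0$, the tensor $\Pi S$ is admissible. If $K$ is admissible, then $\Pi K=K$ on $\de B$. Hence $K=\Pi K+(1-|z|^2)K'$ with $K'$ smooth, symmetric and trace-free. On the right side, approximate $K$ and $K'$ in $C^1(B)$ by symmetric trace-free polynomials. The resulting polynomials are admissible and converge to $K$.
\end{proof}

\section{Main estimates}\label{s:est}

Fix the chart of Proposition \ref{p:chart}. We first make property (iii) quantitative on the half annuli $\Omega_\rho=\{x: x_n>0,\ \rho/2<|x|<\rho\}$.

\begin{prop}\label{p:annulus}
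There is $\delta_0>0$ such that, for $0<\rho\le\delta_0$ and every smooth vector field $U$ on $\R^n_+$,
\[
\int_{\Omega_\rho}|h-\cD U|^2\,dx\ge c\rho^{2m+n}.
\]
\end{prop}

\begin{proof}
Fix $\zeta\in C_c^\infty(\Omega_1)$ with integral $1$, and define
\[
\pi_jw=\sum_{|\alpha|=j}\frac{x^\alpha}{\alpha!}\int_{\Omega_1}\zeta\,\de^\alpha w.
\]
The operator $\pi_j$ fixes homogeneous polynomials of degree $j$ and satisfies $\de_i\pi_{j+1}=\pi_j\de_i$. Integration by parts shows that it is bounded on $L^2(\Omega_1)$. Applying it to each component, we have
\[
\pi_m(H-\cD U)=H-\cD(\pi_{m+1}U).
\]
By (iii), the right side lies in a fixed finite-dimensional affine space which does not contain $0$. Hence $\|H-\cD U\|_{L^2(\Omega_1)}\ge c$ for all $U$. Since $\rho^{-m}h(\rho x)\to H(x)$ uniformly on $\Omega_1$ as $\rho\to0$, the assertion follows by scaling.
\end{proof}

We now transplant $h$ to the ball. Decrease $\delta_0$ so that $\delta_0\le\frac14$ and the chart covers $\{x\in\R^n_+:|x|\le2\delta_0\}$. Let $0<\delta\le\delta_0$ and $0<\ep\le\delta^2$. The map
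\[
x=\Phi(z)=\ep\Big(\frac{2(z+e_n)}{r^2}-e_n\Big)
\]
is a conformal diffeomorphism from $B\setminus\{-e_n\}$ onto $\R^n_+$. Its differential is $2\ep r^{-2}J$, where $J=I-2r^{-2}(z+e_n)\otimes(z+e_n)$ is a reflection. We have $|\de J|\le C/r$, and $Jz=-e_n$ on $\de B$. Moreover,
\begin{equation}\label{e:size}
|x|\le|x+\ep e_n|=2\ep/r\le|x|+\ep.
\end{equation}
Fix a smooth function $\eta$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$, and set
\[
K(z)=\eta(|x|/\delta)\,J\,h(x)\,J.
\]
This tensor vanishes near $-e_n$, and it is admissible by Proposition \ref{p:chart}(i). On the set where $|x|<\delta$, the metric $e^K$ is conformal to $\Phi^*g$.

Recall that $2m\le n-2$, and define $\lambda>0$ by
\[
\lambda^2=\begin{cases}\ep^{2m}&\text{if }2m<n-2,\\ \ep^{n-2}\log(1/\ep)&\text{if }2m=n-2.\end{cases}
\]
In both cases
\begin{equation}\label{e:lambda}
\lambda\to0\quad\text{and}\quad\ep^{n-2}=o(\lambda^2)\qquad\text{as }\ep\to0.
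\end{equation}

\begin{prop}\label{p:size}
We have $|K|+r|\de K|\le C\delta$ and $\|K\|\le C\lambda$. Moreover, $\|K-\cD V\|\ge c\lambda$ for every smooth vector field $V$ on $B$.
\end{prop}

\begin{proof}
The tensor $\hat h=\eta(|x|/\delta)h$ satisfies $|\hat h|\le C|x|^m$ and $|\de\hat h|\le C|x|^{m-1}$. By (\ref{e:size}) and the chain rule, $|K|+r|\de K|\le C(\ep/r)^m$. Also by (\ref{e:size}), $\ep/r\le2\delta\le1$ on the support of $K$. This gives the first bound, and
\[
\|K\|^2\le C\ep^{2m}\int_\ep^2r^{n-3-2m}\,dr\le C\lambda^2.
\]

Given $V$, let $U=\Phi_*V$. Since $\Phi$ is conformal, $\cD V(z)=J\,\cD U(x)\,J$. By Hardy's inequality and a change of variables,
\[
C\|K-\cD V\|^2\ge\int_B\frac{|K-\cD V|^2}{r^2}\,dz
=(2\ep)^{n-2}\int_{\R^n_+}\frac{|\hat h-\cD U|^2}{|x+\ep e_n|^{2n-2}}\,dx.
\]
Apply Proposition \ref{p:annulus} on the disjoint sets $\Omega_\rho$ with $\rho=2^j\ep\le\delta$ and $j\ge0$. On these sets $\hat h=h$ and $|x+\ep e_n|\le2\rho$. So the right side is at least
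\[
c\,\ep^{2m}\sum_{0\le j\le\log_2(\delta/\ep)}2^{j(2m+2-n)}.
\]
The sum is at least $1$. If $2m=n-2$, it is at least $\log_2(\delta/\ep)\ge\frac12\log_2(1/\ep)$.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{t:main}]
We take $\delta$ small, to be fixed below, and let $\ep\to0$. Let $K$ be the tensor of Section \ref{s:est}, and let $f$ be given by Proposition \ref{p:correct} with $\tau=\lambda^3$. Put $\gamma=e^K$ and $u=1+f$. By Proposition \ref{p:size}, we have $\|f\|\le C\lambda$ and $\cB(K,f)\le-c\lambda^2+\lambda^3$. Proposition \ref{p:taylor} applies with $\mu=C\delta$. It shows that $\cE_\gamma\ge0$ and that
\begin{equation}\label{e:gain}
F(\gamma,u)\le(-c+C\delta+o(1))\lambda^2,\qquad \cA_\gamma(u)=\omega+O(\lambda^2).
\end{equation}

Next we cut off $u$ near $-e_n$. Because $\int^\infty dt/t$ diverges, there are a number $L=L(\delta)$ and a smooth function $\vartheta:[0,\infty)\to[0,\frac\pi2]$ such that
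\[
\vartheta=0\ \text{ on }[0,3/\delta],\qquad \vartheta=\tfrac\pi2\ \text{ on }[L,\infty),\qquad |t\vartheta'(t)|\le\delta.
\]
Put $\theta=\vartheta(r/\ep)$ and $\phi=u\sin\theta$. The product rule gives
\[
\cE_\gamma(u\sin\theta)+\cE_\gamma(u\cos\theta)=\cE_\gamma(u)+2q\int_B|\nabla\theta|_\gamma^2\,u^2.
\]
The second term on the left is nonnegative. Hence, by (\ref{e:hardy}),
\[
\cE_\gamma(\phi)-\cE_\gamma(u)\le C\delta^2\int_{B\cap\{r\le L\ep\}}\frac{1+f^2}{r^2}
\le C(L\ep)^{n-2}+C\delta^2\lambda^2.
\]
Similarly,
\[
|\cA_\gamma(\phi)-\cA_\gamma(u)|\le C\int_{\de B\cap\{r\le L\ep\}}(1+|f|^q)\le C(L\ep)^{n-1}+C\lambda^q.
\]
In view of (\ref{e:lambda}), both estimates in (\ref{e:gain}) remain true with $\phi$ in place of $u$. Since
\[
\cQ(B,\de B)\,t^{2/q}=2(n-2)t+2\omega+O((t-\omega)^2)\qquad\text{as }t\to\omega,
\]
we conclude that
\[
\cE_\gamma(\phi)-\cQ(B,\de B)\,\cA_\gamma(\phi)^{2/q}=F(\gamma,\phi)+O(\lambda^4)\le(-c+C\delta+o(1))\lambda^2.
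\]
Fix $\delta$ with $C\delta<c$, and then take $\ep$ so small that the right side is negative.

By (\ref{e:size}), $\Phi$ maps the support of $\phi$ into $\{|x|\le2\delta/3\}$. So $\gamma$ is conformal to $\Phi^*g$ near that support. By (\ref{e:conf}) and extension by zero, $\phi$ yields a smooth function $\psi$ on $M$ with $\cA_g(\psi)>0$ and
\[
\cE_g(\psi)<\cQ(B,\de B)\,\cA_g(\psi)^{2/q}.
\]
The positive functions $(\psi^2+t^2)^{1/2}$ have gradients bounded pointwise by $|\nabla\psi|_g$, and they converge uniformly to $|\psi|$ as $t\to0$. They therefore satisfy the same strict inequality for small $t>0$. This proves that $\cQ(M,\de M,g)<\cQ(B,\de B)$. The existence statement follows from Theorem \ref{t:escobar}.
\end{proof}

\end{document}
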